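# The promotion time cure model without a link function

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the promotion time cure model, a subject with risk $\Theta$ survives beyond $t$ with probability $\exp(-\Theta F(t))$ and is cured with probability $e^{-\Theta}$. Existing theory takes $\Theta$ to be a specified or smooth function of the covariates, possibly multiplied by a frailty independent of them. We let the joint law of risk and covariates be arbitrary. For bounded risks, we prove that $F$ and the conditional laws of $\Theta$ are identified from one event time per subject, unless all conditional survival curves are polynomials in a single function. Two subgroups with algebraically independent curves suffice. We then construct a confidence set that is valid whatever the link and the omitted covariates. Under a generic condition it shrinks at the rate $\log\log n/\log n$, and no valid procedure does better. As a consequence, the error of any fitted cure probability can be bounded with confidence, in any dimension and without smoothness.

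## 1 Introduction

Regression of a survival time $T$ on covariates $X\in\mathbb R^d$ rests largely on the proportional hazards model of Cox (1972). When part of the population never experiences the event, a standard replacement is the *promotion time cure model* (Yakovlev and Tsodikov, 1996; Chen, Ibrahim and Sinha, 1999). Each subject carries a Poisson number of latent cells, and each cell triggers the event after a time with distribution function $F$. Portier, Van Keilegom and El Ghouch (2018), in work published as Beyhum et al. (2022), study the version
$$
\mathcal P_{\rm link}=\big\{S(t|x)=\exp(-g(\gamma,x)\,\theta F(t))\ :\ \gamma\in\mathbb R^q,\ \theta>0,\ F\big\}.
$$
They obtain simple estimators and confidence intervals for the cure probability, provided that the link $g$ is correct, and they choose $g$ by comparing likelihoods. Smooth nonparametric links (Chen and Du, 2018) weaken this proviso. They still assume that two subjects with the same covariates have the same risk.

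Differences that the covariates miss are usually represented by a *frailty* $V$, which gives the mixed proportional hazards model
$$
\mathcal P_{\rm mix}=\big\{S(t|x)=E\exp(-Vg(x)F(t))\ :\ g,\ F,\ V\text{ independent of }X\big\}.
$$
Kosorok, Lee and Fine (2004) and, for cure data, Zeng, Yin and Ibrahim (2006) treat parametric frailty laws. Elbers and Ridder (1982) and Heckman and Singer (1984) identified the model with an unknown frailty law, and Horowitz (1999) estimated it. All of this work uses the independence of $V$ and $X$, which fails when an omitted risk factor is correlated with a recorded one. Dependence can be allowed if each subject provides several event times (Honoré, 1993). With one event time and one group, individual hazards are only partially identified (Liu, 2026).

This leaves a basic question. If nothing is assumed about how the risk relates to the covariates, can the data still tell us the time scale $F$, how much the chance of cure varies between individuals, and whether a fitted link is right? We study it in the model
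$$
\mathcal P_{\rm free}=\Big\{S(t|x)=\int e^{-\theta F(t)}\,\mu_x(d\theta)\ :\ F,\ (\mu_x)_x\Big\},
$$
where the probability measures $\mu_x$ are unrelated to one another. This model contains the previous two, and it is preserved when covariates are dropped, grouped or measured with error. Each new value of $x$ brings a new unknown distribution, so one might expect nothing to be identified. We show that the answer is nevertheless positive when the risk is bounded, that is, when every individual has at least some fixed chance of cure.

Our results are the following.

1. **Identification.** For bounded risks, $F$ and all the $\mu_x$ are identified unless the survival curves are polynomials of bounded degree in one function (Theorem 1). The resulting sufficient conditions concern observable curves only. Uniqueness holds against all competing laws with tails lighter than Poisson, and this threshold is sharp (Proposition 3). To our knowledge this is the first such result with one event time, time-constant covariates and unrestricted dependence between frailty and covariates.

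2. **Optimal inference.** We give a confidence set for $F$ and the law of the risk that is valid over all models with a given bound on the risk. Under a generic condition its radius is of order
$$r_n=\frac{\log\log n}{\log n}$$
(Theorem 5). This order cannot be improved, even if there are no omitted covariates and only the link is unknown (Theorem 8).

3. **Checking a link.** For any fitted cure probability, we obtain an upper confidence limit for its mean squared error that is valid against all measurable links. The limit is of order $r_n$ when the fit is good (Corollary 7). For binary responses, assumption-free inference on conditional probabilities cannot become precise (Barber, 2020). Here the timing of the events makes it possible.

The rate is slow, so these results describe what can be learned in principle, and we report no numerical study. Proportional hazards at the level of the individual is assumed throughout.

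Section 2 treats identification and Section 3 treats inference. All proofs are in the Appendix.

## 2 The data, the model, the identification

### 2.1 Framework

We observe $X$, $Y=\min(T,C)$ and $\delta=1\{T\le C\}$, where $C$ is a censoring time. Each subject has an unobserved risk $\Theta\ge0$, and
$$
P(T>t\mid X,\Theta)=\exp(-\Theta F(t)),\qquad t\ge 0. \tag{1}
$$
Here $F$ is a continuous distribution function with $F(0)=0$ and $F(\tau)=1$, for a known $\tau<\infty$. The individual cure probability is $e^{-\Theta}$, and we write $p(x)=E[e^{-\Theta}\mid X=x]$.

The threshold $\tau$ matters only for interpretation. Any continuous baseline cumulative hazard $\Lambda$ with $0<\Lambda(\tau)<\infty$ fits (1) on $[0,\tau]$, with $F=\Lambda/\Lambda(\tau)$. The results then hold with $e^{-\Theta}$ read as the probability of surviving beyond $\tau$.

**(H1)** $T$ and $C$ are independent given $X$, and $P(C>\tau\mid X)>0$ almost surely.

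Under (H1), the law of the data determines $S(\cdot|x)$ on $[0,\tau]$ for almost every $x$. We therefore start from a family of survival curves $(S_i)_{i\in I}$ on $[0,\tau]$, not all identically $1$. The index $i$ may stand for a subgroup of positive probability or for a covariate value. In the second case, the conditions below should hold after removal of any null set.

A *representation* of the family is a pair $(F,(\mu_i))$ such that
$$
S_i=L_i\circ F,\qquad L_i(z)=\int e^{-\theta z}\mu_i(d\theta),\qquad i\in I .
$$
A law on $[0,\infty)$ with Laplace transform $L$ is called *light* if $L(-r)<\infty$ for all $r>0$ and
$$
\log\{1+\log L(-r)\}=o(r),\qquad r\to\infty .
$$
Bounded laws are light, as are laws with tails $O(\exp(-\theta^{1+a}))$ for some $a>0$. Poisson laws just fail to be. A representation is light if each $\mu_i$ is. We say that the family is *identified* if it has exactly one light representation.

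### 2.2 Identification

Let $m_i\in[0,\infty]$ be the upper end of the support of $\mu_i$.

**Theorem 1.** *Let $(F,(\mu_i))$ be a light representation of a family that is not identified. Then there are entire functions $h$ and $\Psi_i$, with $h$ not a polynomial, such that*
$$L_i=\Psi_i\circ h\qquad\text{for all }i\in I .$$
*Moreover, there is $\sigma\in(0,\infty)$ such that, whenever $m_i<\infty$, the function $\Psi_i$ is a polynomial of degree $m_i/\sigma$.*

Two curves are *algebraically independent* if no nonzero real polynomial $R$ satisfies $R(S_1(t),S_2(t))=0$ for all $t\in[0,\tau]$.

**Corollary 2.** *A family with a light representation is identified under any one of the following conditions.*

*(a) Two of the curves have $m_i<\infty$ and are algebraically independent.*

*(b) $\sup_i m_i<\infty$, and the curves span a vector space of infinite dimension.*

*(c) Two of the $m_i$ are finite and positive, and their ratio is irrational.*

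*(d) The functions $L_i$ separate the points of $\mathbb C$.*

Condition (a) needs only a binary covariate, and it is generic. Take any two bounded laws $\mu_1,\mu_2$, and positive numbers $a_1,a_2$ with an irrational ratio. The laws $(1-s)\mu_i+s\delta_{a_i}$ satisfy (a) for all but countably many $s\in[0,1]$. Indeed, the Gram determinant in $L^2[0,1]$ of the monomials of degree at most $k$ in their transforms is a polynomial in $s$, and it does not vanish at $s=1$.

Exceptional families do exist, and the tail restrictions are needed.

**Proposition 3.**

*(i) If all the $\mu_i$ are light and concentrated on a common lattice $\{0,a,2a,\dots\}$, the family is not identified.*

*(ii) Let all the $\mu_i$ be bounded and let $\kappa>0$. There is another representation, with $\tilde F\ne F$, such that $\log\{1+\log\tilde L_i(-r)\}\le\kappa r+O(1)$ for each $i$.*

By (ii), the $o(r)$ in the definition of a light law cannot be relaxed to $\kappa r$, however small $\kappa$ is. The construction is the compound Poisson frailty of Aalen and Hjort (2002).

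By (i), boundedness cannot be dropped from Corollary 2(a). Take $\mu_1=\delta_1$, and let $\mu_2$ be a light law on the integers with unbounded support. Then $S_2$ is a transcendental entire function of $S_1$, so the curves are algebraically independent, yet the family is not identified.

### 2.3 Link with other models

**Example 1 (a specified link).** In $\mathcal P_{\rm link}$, $\mu_x$ is the point mass at $\theta_x=\theta g(\gamma,x)$. The family is identified *if and only if* the $\theta_x$ do not all lie in one lattice. Necessity is Proposition 3(i). For sufficiency, the function $h$ of Theorem 1 is not injective, and $h(z)=h(z')$ forces $\theta_x(z-z')\in2\pi\mathrm i\,\mathbb Z$ for every $x$. Thus, when $g(\gamma,X)$ has a continuous distribution, no light-tailed hidden heterogeneity can imitate the model.

**Example 2 (independent frailty).** In $\mathcal P_{\rm mix}$, let $V$ be light with $EV>0$, and let $g(X)$ have a continuous distribution. If $E e^{-vzV}=Ee^{-vz'V}$ for uncountably many $v$, then this holds for all $v$, and differentiating at $v=0$ gives $z=z'$. So (d) holds. Independence is then a conclusion that can be drawn from the data.

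**Example 3 (a treatment effect that changes over time).** In a randomized trial, let the cumulative hazard of an individual in arm $a\in\{0,1\}$ be $V\Lambda_a(t)$, with $V$ bounded and related to $X$ in any way. The observed hazard ratio confounds a change in the treatment effect with the early loss of frail subjects (Hernán, 2010).

Suppose that two subgroups have algebraically independent curves in one arm. The same then holds in the other arm, since both statements concern the same two Laplace transforms. Corollary 2 identifies $\Lambda_a/\Lambda_a(\tau)$ and the subgroup laws of $V\Lambda_a(\tau)$. The ratio of their means across arms is $\Lambda_1(\tau)/\Lambda_0(\tau)$. Hence the individual hazard ratio $d\Lambda_1/d\Lambda_0$ is identified on $[0,\tau]$.

## 3 Asymptotics

We now observe $n$ independent copies of $(Y,\delta,X)$. Let $U\in[0,1]$ be a *score*, that is, a known measurable function of $X$. It may be a rescaled covariate or a fitted cure probability. Write $\nu$ for the law of $(U,\Theta)$.

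**(H2)** $\Theta\le M$ for a known $M$. The variable $C$ is independent of $(T,X,\Theta)$, and $P(C>\tau)\ge c_0>0$.

The parameter space $\mathcal K$ consists of all pairs $(F,\nu)$, with $F$ as in (1) and $\nu$ any law on $[0,1]\times[0,M]$. Define
$$
L_\nu(z,u)=E_\nu\big[e^{-z\Theta}1\{U\le u\}\big],\qquad D_{F,\nu}(t,u)=L_\nu(F(t),u)=P(T>t,\,U\le u).
$$
We measure errors by
$$
\operatorname{dist}\big((F,\nu),(\tilde F,\tilde\nu)\big)=\|F-\tilde F\|_\infty+\sup_{u\in[0,1],\ \Re z\ge0}\frac{|L_\nu(z,u)-L_{\tilde\nu}(z,u)|}{1+|z|^2}.
$$
The second term controls weak convergence of $\nu$. In particular, it controls every moment of the individual cure probability over every interval of scores.

### 3.1 A confidence set and its consistency

Let $\widehat G$ be the Kaplan–Meier estimator of $G(t)=P(C>t)$. With the convention $0/0=0$, put
$$
\widehat D(t,u)=\frac1{n\widehat G(t)}\sum_{j=1}^n1\{Y_j>t,\,U_j\le u\},\qquad
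\mathcal C_n=\big\{(\tilde F,\tilde\nu)\in\mathcal K:\ \|D_{\tilde F,\tilde\nu}-\widehat D\|_\infty\le n^{-1/3}\big\},
$$
where the norm is taken over $[0,\tau]\times[0,1]$. Any member of $\mathcal C_n$ can serve as an estimator.

Let $\Omega_n$ be the event that $\mathcal C_n$ contains the true pair $(F,\nu)$. On $\Omega_n$, every member of $\mathcal C_n$ lies within distance $\operatorname{rad}(2n^{-1/3})$ of the truth, where
$$
\operatorname{rad}(\varepsilon)=\sup\big\{\operatorname{dist}((F,\nu),(\tilde F,\tilde\nu)):\ (\tilde F,\tilde\nu)\in\mathcal K,\ \|D_{\tilde F,\tilde\nu}-D_{F,\nu}\|_\infty\le\varepsilon\big\}.
$$

**Proposition 4.** *Assume (H2).*

*(i) $P(\Omega_n)\ge1-A\exp(-cn^{1/3})$, where $A,c>0$ depend only on $M$ and $c_0$.*

*(ii) Consider the curves $P(T>\cdot\mid U\in J)$, for intervals $J$ of positive probability. If they satisfy (a) or (b) of Corollary 2, then $\operatorname{rad}(\varepsilon)\to0$ as $\varepsilon\to0$.*

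In Sections 3.1–3.3, independent censoring is used only for (i). Any estimator of $D_{F,\nu}$ with a uniform polynomial rate could replace $\widehat D$, after adjusting the exponent $1/3$.

### 3.2 Rate of convergence

For a rate, we ask that no polynomial in $\Theta$ be nearly orthogonal to the score. This is a quantitative form of the completeness condition used with instrumental variables (Newey and Powell, 2003).

**(H3)** There is $B\geq 1$ such that, for every $K\ge1$ and every real polynomial $q(\theta)=\sum_{j=0}^Kq_j\theta^j$,
$$
\max_j|q_j|\le B^K\sup_{u}\big|E[q(\Theta)1\{U\le u\}]\big| .
$$

**Theorem 5.** *Let $(F,\nu)\in\mathcal K$ satisfy (H3). There is $A$, depending only on $B$ and $M$, such that*
$$
\operatorname{rad}(\varepsilon)\le A\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)},\qquad 0<\varepsilon\le e^{-3}.
$$
*In particular, on $\Omega_n$ all members of $\mathcal C_n$ are within $O(r_n)$ of the truth.*

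Only the true law has to satisfy (H3), and $B$ need not be known. The next result shows that (H3) covers the classical models. It also shows that (H3) holds for almost every perturbation of any law, in the spirit of prevalence (Hunt, Sauer and Yorke, 1992). Let $P_j$ denote the Legendre polynomials, normalized by $P_j(1)=1$.

**Proposition 6.** *Condition (H3) holds in the following cases.*

*(i) For some interval $J$ of positive probability, conditionally on $U\in J$, we have $\Theta=g(U)V\le M$. Here $g\geq0$ is strictly monotone, $V\geq 0$ is independent of $U$ with $EV>0$, and $g(U)$ has a density bounded away from zero on some interval.*

*(ii) Almost surely, when $\nu=(1-s)\nu_0+s\nu_\xi$. Here $0<s\le1$, $\nu_0$ is any law on $[0,1]\times[0,M_0]$ with $0<M_0\le M$, and $\nu_\xi$ has density*
$$
\frac1{M_0}\Big\{1+\sum_{j\ge0,\,k\ge1}2^{-j-k-1}\xi_{jk}\,P_j(2\theta/M_0-1)\,P_k(2u-1)\Big\}
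$$
*on that rectangle, with independent $\xi_{jk}$ uniform on $[-1,1]$.*

### 3.3 Checking a fitted cure probability

Let $\widehat p:\mathbb R^d\to[0,1]$ be obtained from an independent sample by any method, for instance by choosing a link in $\mathcal P_{\rm link}$. We treat $\widehat p$ as fixed and take $U=\widehat p(X)$. Its mean squared error for the individual cure probability is
$$
\Delta(\nu)=E\big(U-e^{-\Theta}\big)^2=E\big(\widehat p(X)-p(X)\big)^2+E\operatorname{var}\big(e^{-\Theta}\mid X\big).
$$
The first term is the error in the fitted link, and the second is due to omitted covariates. Let $\underline\Delta_n$ and $\overline\Delta_n$ be the infimum and supremum of $\Delta$ over $\mathcal C_n$.

**Corollary 7.** *Assume (H2). On $\Omega_n$, the following statements hold.*

*(i) $\underline\Delta_n\le\Delta(\nu)\le\overline\Delta_n$. Under (H3), $\overline\Delta_n-\underline\Delta_n=O(r_n)$.*

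*(ii) Suppose that $e^{-\Theta}=p(X)$, and that $p(X)$ has a bounded density that is bounded away from zero on some interval. If $E|\widehat p(X)-p(X)|\le n^{-a}$ for some $a>0$, then $\overline\Delta_n=O(r_n)$.*

So $\overline\Delta_n$ is always a valid bound on both sources of error, and under the conditions of (ii) it tends to zero.

This would be impossible if only the cure status were recorded. Replacing $e^{-\Theta}$ by a more dispersed variable with the same conditional mean would leave the law of the data unchanged, while increasing $\Delta$ by a constant.

### 3.4 Optimality

Fix the law of $X$, assumed to have no atoms, together with the score and the law of the independent censoring time. Let $\mathcal P^*$ be the set of laws (1) in which $F$ is arbitrary and $\Theta=g(X)$ for some measurable $g$ with values in $(0,M]$. This class has no omitted covariates.

**Theorem 8.** *Consider any law (1), with these fixed components, such that $0<\Theta\le M_0<M$. Choose $t_0$ with $F(t_0)=1/2$, and let the target be either $F(t_0)$ or $\Delta$. There is $c>0$ with the following property. If intervals $\mathcal J_n$ cover the target with probability at least $1-\alpha$ under every law in $\mathcal P^*$, then, under the given law,*
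$$
\liminf_{n\to\infty}P\big(\operatorname{length}(\mathcal J_n)\ge c\,r_n\big)\ge1-2\alpha .
$$
*Consequently, no estimator of either target has error $o_P(r_n)$ uniformly over $\mathcal P^*$.*

The lower bound holds at every such law, including a correctly specified parametric one. At those that also satisfy (H3), the optimal length is therefore exactly of order $r_n$. The same order appears in the estimation of bounded Gaussian mixing distributions by Wu and Yang (2020), whose use of Gauss quadrature we borrow.

For a discrete score we obtain consistency and the lower bound, but not a matching rate. We also do not address the efficient computation of $\mathcal C_n$.

## Appendix

Section A proves the main results. Section B proves Proposition 4(i) and Proposition 6. The three lemmas on analytic functions are in Section C. Unless stated otherwise, $A$ and $c$ denote positive constants that may change from line to line.

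## A Proofs of the main results

### A.1 Proof of Theorem 1 and Corollary 2

Let $(\tilde F,(\tilde\mu_i))$ be a different light representation. All the $L_i$ and $\tilde L_i$ are entire. Choose an index, written $0$, such that $S_0\not\equiv1$. Then $L_0'(0)<0$ and $\tilde L_0'(0)<0$. Hence $\varphi=\tilde L_0^{-1}\circ L_0$ is holomorphic and nonconstant on a disc around $0$, with $\varphi(0)=0$.

Since $\tilde L_0$ is strictly decreasing on $\mathbb R$, we have $\tilde F(t)=\varphi(F(t))$ whenever $F(t)$ is small. The function $F$ takes every value in $[0,1]$. By the identity theorem, $L_i=\tilde L_i\circ\varphi$ on the disc, for every $i$.

Lemma C.1 now gives entire functions with
$$
L_i=\Psi_i\circ h,\qquad\tilde L_i=\Psi_i\circ\tilde h,\qquad h(0)=\tilde h(0)=0 .
$$

Suppose that $h$ is a polynomial. By Lemma C.2(i), $h(z)=az$ with $a\neq0$. Then $\tilde L_i=L_i\circ(\tilde h/a)$. Lemma C.2(iii), applied to $\tilde L_0$, shows that $\tilde h$ is linear. Thus $\tilde L_i(z)=L_i(bz)$ for some $b$ and all $i$, and comparing derivatives at $0$ gives $b>0$.

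From $L_0\circ F=\tilde L_0\circ\tilde F$ we get $F=b\tilde F$, and $t=\tau$ gives $b=1$. The two representations coincide, which is a contradiction.

So $h$ is not a polynomial. For $0<m_i<\infty$, Lemma C.2(ii) shows that $\Psi_i$ is a polynomial of degree $m_i/\sigma$, where $\sigma$ is the exponential type of $h$. If $m_i=0$, then $\Psi_i$ is constant. This proves the theorem.

For the corollary, suppose that the family is not identified. Each condition then fails:

- Any two polynomials in one variable satisfy a nonzero polynomial relation. Taking real or imaginary parts of its coefficients contradicts (a).
- Under (b), all the curves would lie in the span of the functions $(h\circ F)^j$ with $j\le\sup_im_i/\sigma$.
- The ratio in (c) would be a ratio of degrees.
- An injective entire function is affine, so $h$ is not injective, which contradicts (d). ∎

### A.2 Proof of Proposition 3

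In both parts we construct laws with $\tilde L_i=L_i\circ\psi$, where $\psi$ is a strictly concave increasing bijection of $[0,1]$. Then $\tilde F=\psi^{-1}\circ F$ differs from $F$ and gives the same curves.

(i) Let $W$ be uniform on $[0,b]$, with $b$ chosen so that $Ee^{-W}=e^{-a}$. Replace $\Theta$ by the sum of $\Theta/a$ independent copies of $W$. This corresponds to $\psi(w)=-a^{-1}\log Ee^{-wW}$. The new risk is at most $b\Theta/a$, so its law is light.

(ii) Given $\Theta$, let $N$ be Poisson with mean $\Theta/(1-e^{-\kappa})$, and put $\Theta'=\kappa N$. Then
$$
E[e^{-w\Theta'}\mid\Theta]=e^{-\Theta\psi_\kappa(w)},\qquad\psi_\kappa(w)=\frac{1-e^{-\kappa w}}{1-e^{-\kappa}}. \tag{2}
$$
Taking $w=-r$ gives the growth bound. ∎

### A.3 Proof of Proposition 4(ii)

Keep a countable collection of intervals that satisfies the same condition, and denote the corresponding curves by $S_J$. Let $(F_k,\nu_k)\in\mathcal K$ be such that $\|D_{F_k,\nu_k}-D_{F,\nu}\|_\infty\to0$.

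Along a subsequence, the laws of $\Theta$ given $U\in J$ under $\nu_k$ converge weakly, for every $J$ in the collection. The limits are laws on $[0,M]$, with transforms $\tilde L_J$, and $\|\tilde L_J\circ F_k-S_J\|_\infty\to0$.

For an interval with $S_J\not\equiv1$, the function $\tilde L_J$ is strictly decreasing. Hence $F_k$ converges uniformly to a continuous distribution function $\tilde F$. We have obtained a light representation, so $\tilde F=F$ by Corollary 2. As this argument applies to every subsequence, $F_k\to F$ uniformly.

It follows that
$$
\sup_{w,u\in[0,1]}|L_{\nu_k}(w,u)-L_\nu(w,u)|\le\|D_{F_k,\nu_k}-D_{F,\nu}\|_\infty+M\|F_k-F\|_\infty\to0 .
$$
For any sequence $u_k$, the entire functions $L_{\nu_k}(\cdot,u_k)-L_\nu(\cdot,u_k)$ are locally uniformly bounded. By Vitali's theorem they tend to $0$ locally uniformly. They are also bounded by $2$ on $\Re z\ge0$, so the distance tends to $0$. ∎

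### A.4 Proof of Theorem 5

Here all constants depend only on $B$ and $M$. Put $K=\lfloor\log(1/\varepsilon)/\log\log(1/\varepsilon)\rfloor$, so that $\varepsilon\le K^{-K}$. Let $(\tilde F,\tilde\nu)\in\mathcal K$ satisfy $\|D_{\tilde F,\tilde\nu}-D_{F,\nu}\|_\infty\le\varepsilon$. We show that its distance from $(F,\nu)$ is at most $A/K$. Since the distance never exceeds $3$, we may assume that $K$ is large.

The idea is to write the powers of $F$, approximately, as entire functions of $\tilde F$. Control of the $K$th power then forces the first power to be almost linear.

*Step 1: powers of $F$.* Let $e_j(u)=E_\nu[\Theta^j1\{U\le u\}]$. By (H3) and the Hahn–Banach theorem, there are real linear functionals $\ell_1,\dots,\ell_K$ on the bounded functions on $[0,1]$ such that
$$
\|\ell_k\|\le B^K,\qquad\ell_k(e_j)=1\{j=k\}\quad(0\le j\le K).
$$
Their complex-linear extensions have the same norms. Define
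$$
a_k(z)=(-1)^k\,k!\,K^{-k}\,\ell_k\big(L_{\tilde\nu}(Kz,\cdot)\big).
$$
The power series of $L_{\tilde\nu}(z,\cdot)$ converges in the supremum norm, so $a_k$ is entire. It is real on $\mathbb R$. Since $k!\le K^k$,
$$
|a_k(z)|\le b^K\quad\text{for }|z|\le1,\qquad\text{where } b=Be^M. \tag{3}
$$

The function $L_{\tilde\nu}(\tilde F(t),\cdot)$ is within $\varepsilon$ of $L_\nu(F(t),\cdot)$. The latter is within $M^{K+1}/(K+1)!$ of $\sum_{j\le K}(-F(t))^je_j/j!$. Therefore, for all $t$ and all $k\le K$,
$$
\Big|a_k\Big(\frac{\tilde F(t)}K\Big)-\Big(\frac{F(t)}K\Big)^k\Big|\le\eta:=B^K\Big(\varepsilon+\frac{M^{K+1}}{(K+1)!}\Big)\le\Big(\frac AK\Big)^K. \tag{4}
$$

*Step 2: a bound on $a_1$ that does not depend on $K$.* The function $\tilde F$ takes every value in $[0,1]$. So, for $k<K$, (4) gives $|a_{k+1}-a_1a_k|\le4\eta$ on $[0,1/K]$. By (3), the same function is bounded by $2b^{2K}$ on the unit disc. Lemma C.3 gives a constant $\rho\in(0,1)$ such that
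$$
|a_{k+1}(z)-a_1(z)a_k(z)|\le1\qquad(|z|\le\rho,\ 1\le k<K).
$$
Suppose that $|z|\le\rho$ and $|a_1(z)|\ge2$. Induction on $k$ gives $|a_k(z)|\ge2(|a_1(z)|/2)^k$. Taking $k=K$ and using (3), we conclude that
$$
|a_1(z)|\le2b\qquad\text{for all }|z|\le\rho. \tag{5}
$$

*Step 3: the baseline.* Put $\psi(w)=Ka_1(w/K)$. By (5) and Cauchy's estimate, $|\psi''(w)|\le A/K$ for $|w|\le\rho K/2$. By (4),
$$
|\psi(\tilde F(t))-F(t)|\le K\eta\le1/K. \tag{6}
$$
Taking $t=0$ and $t=\tau$ gives $|\psi(0)|\le1/K$ and $|\psi(1)-1|\le1/K$. Hence $|\psi'(0)-1|\le A/K$, and
$$
|\psi(w)-w|\le A(1+|w|^2)/K\qquad(|w|\le\rho K/2). \tag{7}
$$
Together, (6) and (7) give $\|F-\tilde F\|_\infty\le A/K$.

*Step 4: the law of the risk.* Fix $u$ and consider
$$
f(z)=L_{\tilde\nu}(Kz,u)-L_\nu(\psi(Kz),u).
$$
By (5), $|f|\le A^K$ on $|z|\le\rho$. On $[0,1/K]$, write $z=\tilde F(t)/K$ and use (6) to get
$$|f|\le\varepsilon+Me^MK\eta\le(A/K)^K.$$
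By Lemma C.3, $|f|\le2^{-K}$ on a disc $|z|\le\rho'$, where $\rho'>0$ is a constant.

Now let $\Re w\ge0$ and $|w|\le\sqrt K$. By (7), the segment from $w$ to $\psi(w)$ lies in a fixed half-plane $\Re z\ge-A$. There the derivative of $L_\nu(\cdot,u)$ is bounded by a constant. Therefore
$$
|L_{\tilde\nu}(w,u)-L_\nu(w,u)|\le2^{-K}+A|\psi(w)-w|\le A(1+|w|^2)/K .
$$
For $\Re w\ge0$ and $|w|>\sqrt K$, the left side is at most $2\le2|w|^2/K$. This completes the proof. ∎

### A.5 Proof of Corollary 7

By Fubini's theorem,
$$
\Delta(\nu)=\int_0^12u\{1-L_\nu(0,u)\}\,du-2\int_0^1\{L_\nu(1,1)-L_\nu(1,u)\}\,du+L_\nu(2,1).
$$
So $\Delta$ is Lipschitz with constant $14$ for the distance, and (i) follows from Theorem 5.

For (ii), let $\nu^*$ be the law of $(p(X),\Theta)$. It has $\Delta(\nu^*)=0$. It satisfies (H3) by Proposition 6(i), with $g=-\log$ and $V=1$. Moreover,
$$
\|D_{F,\nu}-D_{F,\nu^*}\|_\infty\le P\big(|\widehat p(X)-p(X)|>n^{-a/2}\big)+\sup_uP\big(|p(X)-u|\le n^{-a/2}\big)\le An^{-a/2}.
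$$
Apply Theorem 5 at $(F,\nu^*)$, with $\varepsilon=2n^{-1/3}+An^{-a/2}$. ∎

### A.6 Proof of Theorem 8

Write $\phi$ for the value of the target.

*Step 1: coverage extends to hidden risks.* We claim that, under any law (1) with the fixed components and $0<\Theta\le M$,
$$
P(\mathcal J_n\text{ is within }1/n\text{ of }\phi)\ge1-\alpha. \tag{8}
$$
The argument is the randomization device that also underlies Barber (2020).

Partition $\mathbb R^d$ into $N$ cells of equal probability under the law of $X$. Let $Q(x,\cdot)$ be the quantile function of $\Theta$ given $X=x$. Take independent uniform variables $\xi_1,\dots,\xi_N$ on $(0,1)$, and set $g_\xi(x)=Q(x,\xi_j)$ on cell $j$. For each $\xi$, the link $g_\xi$ and the same $F$ define a law in $\mathcal P^*$.

If $X_1,\dots,X_n$ fall in distinct cells, averaging over $\xi$ reproduces the original conditional law of the sample. The two laws of the sample are therefore within $n^2/N$ in total variation.

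The value of $F(t_0)$ does not depend on $\xi$. The value of $\Delta$ under $g_\xi$ is a sum of $N$ independent terms in $[0,1/N]$, and its mean is the original $\Delta$. By Chebyshev's inequality, the probability in (8) is at least $1-\alpha-2n^2/N$. Letting $N\to\infty$ proves the claim.

*Step 2: a bounded alternative.* Choose $c_1>0$ with $\sqrt{M_0}+\sqrt{c_1}<\sqrt M$, and put
$$K=\lceil3/r_n\rceil,\qquad\kappa=c_1/K,\qquad\tilde F=\psi_\kappa^{-1}\circ F.$$
By (2), the baseline $\tilde F$ and the risk $\Theta'$ give exactly the original law of $(X,T)$. However, $\Theta'$ is unbounded.

Given $(X,\Theta)$, replace the Poisson law with mean $\lambda=\Theta/(1-e^{-\kappa})$ by its $K$-point Gauss quadrature. This is a probability law on $(0,\infty)$ with the same first $2K-1$ moments. Its nodes are the eigenvalues of the Jacobi matrix of the Charlier polynomials (Golub and Welsch, 1969). That matrix has diagonal entries $j+\lambda$ and off-diagonal entries $\sqrt{j\lambda}$, with $j<K$. By Gershgorin's theorem, the nodes are at most $(\sqrt\lambda+\sqrt K)^2$.

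Let $\tilde\Theta$ be $\kappa$ times a draw from the quadrature law. Since $\kappa\lambda\le M_0(1+\kappa)$, we have $0<\tilde\Theta\le M$ for large $n$.

Conditionally on $(X,\Theta)$, the variables $\tilde\Theta$ and $\Theta'$ share their first $K$ moments, and the $K$th is at most $M^K$. Write $E_*$ for this conditional expectation. Taylor's formula gives, for $0\le w\le2$,
$$
\big|E_*e^{-w\tilde\Theta}-E_*e^{-w\Theta'}\big|+\big|E_*\tilde\Theta e^{-w\tilde\Theta}-E_*\Theta'e^{-w\Theta'}\big|\le\frac{4(2M)^K}{(K-1)!}\le n^{-2}. \tag{9}
$$
The last inequality holds for large $n$, because $\log K!\sim3\log n$.

The quantities in (9) give the conditional mass of $T$ at infinity and its conditional density with respect to $d\tilde F$. So the laws of the $n$ observations under $(F,\Theta)$ and $(\tilde F,\tilde\Theta)$ are within $1/n$ in total variation.

*Step 3: separation.* Direct calculation gives
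$$
\tilde F(t_0)=\tfrac12-\kappa^{-1}\log\cosh(\kappa/2)=\tfrac12-\kappa/8+O(\kappa^3).
$$
Since $\psi_\kappa(1)=1$ and $\psi_\kappa(2)=1+e^{-\kappa}$, equations (2) and (9) give
$$
\tilde\Delta-\Delta\ge E\big[e^{-(1+e^{-\kappa})\Theta}-e^{-2\Theta}\big]-3n^{-2}\ge(1-e^{-\kappa})E[\Theta e^{-2\Theta}]-3n^{-2}.
$$
For both targets, then, $|\tilde\phi-\phi|\ge2c\,r_n$ for some $c>0$ and all large $n$.

Apply (8) to both laws. With probability at least $1-2\alpha-1/n$ under the given law, $\mathcal J_n$ is within $1/n$ of both $\phi$ and $\tilde\phi$. Its length is then at least $c\,r_n$.

Finally, an estimator with uniform error $o_P(r_n)$ would give intervals of length $c\,r_n/2$ with coverage $3/4$ for large $n$. This has just been excluded. ∎

## B Proofs of the auxiliary statements

**Proof of Proposition 4(i).** Put $H(t,u)=P(Y>t,U\le u)=G(t)D_{F,\nu}(t,u)$, and let $\widehat H$ be its empirical version. The multivariate Dvoretzky–Kiefer–Wolfowitz inequality (Kiefer, 1961) gives
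$$P(\sqrt n\|\widehat H-H\|_\infty>\lambda)\le Ae^{-c\lambda^2}.$$
The inequality of Bitouzé, Laurent and Massart (1999), with the roles of $T$ and $C$ exchanged, gives
$$
P\Big(\sqrt n\sup_{t\le\tau}P(T>t)\,|\widehat G(t)-G(t)|>\lambda\Big)\le2.5\,e^{-2\lambda^2+A\lambda}.
$$
On $[0,\tau]$ we have $P(T>t)\ge e^{-M}$ and $G\ge c_0$. Also,
$$|\widehat D-D_{F,\nu}|\le\big(|\widehat H-H|+|\widehat G-G|\big)/\widehat G.$$
Take $\lambda$ to be a small multiple of $n^{1/6}$. ∎

For the next two proofs, write $\|q\|_\nu=\sup_u|E[q(\Theta)1\{U\le u\}]|$. We use a standard fact. For polynomials of degree at most $K$ on a fixed interval, the following quantities are equivalent up to factors $A^K$: the $L^2$ norm, the supremum norm, the largest monomial coefficient and the largest Legendre coefficient.

**Proof of Proposition 6(i).** Let $\varrho$ be the law of $g(U)$ given $U\in J$. It has bounded support, and so does $V$. Put $R(w)=\sum_jq_jE[V^j]w^j$, and let $|R|$ be its largest coefficient in absolute value.

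Since $g$ is monotone, $|\int_{[0,w]}R\,d\varrho|\le A\|q\|_\nu$ for every $w$. Integration by parts gives
$$\int R^2d\varrho\le A^K|R|\,\|q\|_\nu.$$
The lower bound on the density gives $\int R^2d\varrho\ge A^{-K}|R|^2$. Hence $|R|\le A^K\|q\|_\nu$. The claim follows because $E[V^j]\ge(EV)^j$. ∎

**Proof of Proposition 6(ii).** The displayed function is a density, since $|P_j|\le1$ and the weights sum to $1$. Consider the square matrix
$$
N_{jk}=E_\nu\big[P_j(2\Theta/M_0-1)P_k(2U-1)\big],\qquad0\le j\le K,\quad1\le k\le K+1 .
$$
By orthogonality, its entries are independent and uniform on intervals of half-length at least $\beta^K$, for some $\beta=\beta(s)>0$. In particular, $N$ is almost surely invertible.

We bound its inverse as in smoothed analysis (Sankar, Spielman and Teng, 2006). Given all rows but one, a unit vector orthogonal to them has a coordinate of size at least $(K+1)^{-1/2}$. The remaining row is therefore within $(\beta/2)^K$ of their span with probability at most $2^{-K}\sqrt{K+1}$.

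By the Borel–Cantelli lemma, almost surely there is $A$ such that
$$\max_j|v_j|\le A^K\max_k\Big|\sum_jv_jN_{jk}\Big|\qquad\text{for all $K$ and all }v.$$
Take $v$ to be the vector of Legendre coefficients of $q$. The polynomial $P_k$ has total variation at most $2k$ on $[-1,1]$, so
$$
\Big|\sum_jv_jN_{jk}\Big|=\big|E[q(\Theta)P_k(2U-1)]\big|\le(1+2k)\|q\|_\nu .
$$
This gives (H3). ∎

## C Technical lemmas on analytic functions

The first lemma adapts the theory of common right factors of Eremenko and Rubel (1996) to two families that agree locally up to a change of variable.

**Lemma C.1.** *Let $L_i$ and $\tilde L_i$, $i\in I$, be entire, with $L_0$ and $\tilde L_0$ nonconstant. Suppose that $L_i=\tilde L_i\circ\varphi$ for all $i$ on a disc around $0$, where $\varphi$ is holomorphic and nonconstant with $\varphi(0)=0$. Then there are entire functions $h,\tilde h,\Psi_i$ such that $L_i=\Psi_i\circ h$, $\tilde L_i=\Psi_i\circ\tilde h$ and $h(0)=\tilde h(0)=0$.*

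*Proof.* Let $\mathcal Z$ be the disjoint union of two copies of $\mathbb C$. Let $f_i$ equal $L_i$ on the first copy and $\tilde L_i$ on the second, and write $f=(f_i)_{i\in I}$.

Say that $z\sim z'$ if there are nonconstant holomorphic maps $\alpha,\alpha'$ from a disc around $0$ into $\mathcal Z$ with
$$\alpha(0)=z,\qquad\alpha'(0)=z',\qquad f\circ\alpha=f\circ\alpha'.$$
This is an equivalence relation. For transitivity, write two nonconstant germs at the same point, in a local coordinate, as $a^k$ and $b^l$ with $a,b$ invertible germs. They coincide after the substitutions $a^{-1}(s^l)$ and $b^{-1}(s^k)$.

Let $\mathcal R=\mathcal Z/\!\sim$, with quotient map $\mathsf p$. The map $\mathsf p$ is open, because $\alpha(s)\sim\alpha'(s)$ for small $s$ and nonconstant holomorphic maps are open. We show that $\mathcal R$ is a Riemann surface.

*Charts.* Around $z$, choose a coordinate disc $\mathcal D$ on which $f_0=f_0(z)+\zeta^k$. The $k$th roots of unity $\beta$ such that $f(\beta\zeta)\equiv f(\zeta)$ form a cyclic group, say of order $l$.

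Suppose that two points of $\mathcal D$ are equivalent through $\alpha,\alpha'$. Then $\alpha^k=\alpha'^k$, so $\alpha'=\beta\alpha$ for a constant root of unity $\beta$. By the identity theorem, $\beta$ belongs to the group. Conversely, each element of the group maps points to equivalent points.

Hence $\zeta^l$ is a chart on $\mathsf p(\mathcal D)$, in which $\mathsf p$ and all the induced functions $f_i$ are holomorphic. A transition map sends $\alpha(s)^l$ to $\alpha'(s)^{l'}$. It is continuous, and holomorphic away from isolated points, so it is holomorphic.

*Separation.* Points with different values of $f_0$ are separated by $f_0$. Suppose that $f_0(z)=f_0(z')$. Choose coordinate discs $\{|\zeta|^k<\rho\}$ and $\{|\zeta'|^{k'}<\rho\}$ on which $f_0-f_0(z)$ equals $\zeta^k$ and $\zeta'^{k'}$, respectively.

If their images in $\mathcal R$ meet, they meet at a point with $\zeta\ne0$. There is then a root of unity $\beta$ such that, for $s$ in an open set, the value of $f$ at $\zeta=s^{k'}$ equals its value at $\zeta'=\beta s^k$. This identity extends to the whole disc $|s|^{kk'}<\rho$, so $z\sim z'$. Thus $\mathcal R$ is Hausdorff.

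*Conclusion.* The two origins are equivalent through the identity map and $\varphi$, so $\mathcal R$ is connected. Its universal cover is not the sphere, since $f_0$ is holomorphic and nonconstant. It is not the disc, by Liouville's theorem, since $\mathsf p$ maps $\mathbb C$ nonconstantly into $\mathcal R$.

By uniformization, there is a covering map $\mathbb C\to\mathcal R$ that sends $0$ to the class of the origins. Let $h$ and $\tilde h$ be the lifts of $\mathsf p$ on the two copies of $\mathbb C$ that fix $0$. Let $\Psi_i$ be the pullback of $f_i$. ∎

For an entire function $f$, write $\mathfrak M(r,f)=\max_{|z|=r}|f(z)|$, and let $\sigma(f)=\limsup_{r\to\infty}r^{-1}\log\mathfrak M(r,f)$ be its exponential type. We use three classical theorems.

- **Pólya (1926).** There is an absolute constant $c>0$ such that $\mathfrak M(r,\Psi\circ h)\ge\mathfrak M(c\,\mathfrak M(r/2,h),\Psi)$ for all entire $\Psi,h$ with $h(0)=0$.
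- **Wiman** (Boas, 1954, Chapter 3). A nonconstant entire function $\Psi$ of order less than $1/2$ satisfies $\limsup_{r\to\infty}\min_{|z|=r}|\Psi(z)|=\infty$.
- **Phragmén–Lindelöf** (Boas, 1954, Chapter 6). An entire function with $\sigma(f)=0$ that is bounded on a line is constant. If it grows at most polynomially on a line, it is a polynomial. The second statement follows from the first by subtracting a Taylor polynomial and dividing by a power.

The next lemma is close in spirit to Ostrovskii's extension of Marcinkiewicz's theorem on characteristic functions (Linnik and Ostrovskii, 1977).

**Lemma C.2.** *Let $\mu\ne\delta_0$ be a law on $[0,\infty)$ with entire Laplace transform $L=\Psi\circ h$, where $\Psi,h$ are entire and $h(0)=0$.*

*(i) If $h$ is a polynomial, it is linear.*

*(ii) If $h$ is not a polynomial and the support of $\mu$ has a finite upper end $m$, then $0<\sigma(h)<\infty$ and $\Psi$ is a polynomial of degree $m/\sigma(h)$.*

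*(iii) If $\mu$ is light and $\Psi$ is the entire Laplace transform of a law on $[0,\infty)$, then $h$ is linear.*

*Proof.* Both $\Psi$ and $h$ are nonconstant. We have $|L(z)|\le L(b)$ for $\Re z\ge b$, and $\mathfrak M(r,L)=L(-r)$.

(i) Suppose that $\deg h\ge2$. The mean of the roots of $h(z)=\zeta$ does not depend on $\zeta$. Let $b$ be its real part. For every $\zeta$, some root has real part at least $b$, so $|\Psi(\zeta)|\le L(b)$. This contradicts Liouville's theorem.

(ii) Here $\sigma(L)=m$, and Pólya's inequality gives
$$
\log\mathfrak M\big(c\,\mathfrak M(r/2,h),\Psi\big)\le mr. \tag{10}
$$
Since $\mathfrak M(r/2,h)$ eventually exceeds every power of $r$, the function $\Psi$ has order zero. By Wiman's theorem, there is a circle around $0$ on which $|\Psi|>1$.

The set $h(\{\Re z\ge0\})$ is connected and contains $0$. It cannot meet that circle, because $|L|\le1$ on the half-plane. So $h$ is bounded on the imaginary axis, and hence $\sigma(h)>0$.

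If $\Psi$ were not a polynomial, then for every $N$ we would have $\mathfrak M(\rho,\Psi)\ge\rho^N$ for all large $\rho$. Then (10) would give $N\sigma(h)/2\le m$ for every $N$, which is impossible. So $\Psi$ is a polynomial, and $m=\sigma(L)=\sigma(h)\deg\Psi$.

(iii) Let $b>0$ be the mean of the law whose transform is $\Psi$. By Jensen's inequality, $\mathfrak M(\rho,\Psi)=\Psi(-\rho)\ge e^{b\rho}$. Pólya's inequality gives
$$cb\,\mathfrak M(r/2,h)\le\log L(-r)\le e^{o(r)},$$
so $\sigma(h)=0$.

We have $\Psi>1$ on $(-\infty,0)$ and $|L|\le1$ on $\Re z>0$. So $h$ omits $(-\infty,0)$ on that half-plane. Being an open map, it also omits $0$ there.

The principal square root of $h$ therefore has positive real part on $\Re z>0$. By Schwarz's lemma,
$$|h(z)|^{1/2}\le A(1+|z|^2)/\Re z.$$
Thus $h$ grows at most polynomially on the line $\Re z=1$. It is a polynomial, and (i) applies. ∎

**Lemma C.3.** *Let $A\ge1$, $0<R\le1$ and $\rho=R/(44A)$, and let $K\ge1/\rho$ be an integer. Suppose that an entire function $f$ satisfies $|f|\le A^K$ on $|z|\le R$ and $|f|\le(A/K)^K$ on $[0,1/K]$. Then $|f|\le2^{-K}$ on $|z|\le\rho$.*

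*Proof.* Let $Q$ be the polynomial of degree at most $K$ that interpolates $f$ at the points $z_j=j/K^2$, $0\le j\le K$. For $|z|\le\rho$ we have $|z-z_j|\le2\rho$. Lagrange's formula gives
$$
|Q(z)|\le\Big(\frac AK\Big)^K\sum_{j=0}^K\frac{(2\rho)^KK^{2K}}{j!\,(K-j)!}\le(4eA\rho)^K\le4^{-K}.
$$
By Hermite's remainder formula,
$$
f(z)-Q(z)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=R}\frac{f(\zeta)}{\zeta-z}\prod_{j=0}^K\frac{z-z_j}{\zeta-z_j}\,d\zeta .
$$
Its modulus is at most $2A^K(4\rho/R)^{K+1}\le4^{-K}$. Adding the two bounds proves the lemma. ∎
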